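\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Expl}[Thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\db}{\bar{\partial}}

\title{Numerical injectivity on generalized normal crossing varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove an injectivity theorem for semi-positive line bundles on generalized
normal crossing varieties in which the only assumption on the divisor is that
the numerical dimension drops along it.
\end{abstract}

\section{Introduction}

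An injectivity theorem states that the natural homomorphisms
\begin{equation}\label{inj}
H^q(X,L) \to H^q(X,L(D))
\end{equation}
are injective for an adjoint line bundle $L=K_X+\Delta+A$ and a suitable
effective divisor $D$.
Koll\'ar \cite{Kollar} proved this when $X$ is smooth and projective,
$\Delta=0$, $A$ is semi-ample and $D \in \vert nA \vert$.
Kawamata \cite[Theorems~14 and 15]{Kawamata} extended it, with the
accompanying vanishing and torsion freeness, to projective generalized simple
normal crossing (GSNC) varieties.
He assumed that every closed stratum dominates the image of the morphism
defined by $A$, and that none is contained in $D$.

Much more is known now.
The Hodge theoretic method of Esnault and Viehweg \cite{EV} was developed for
reducible varieties by Ambro \cite{Ambro} and Fujino \cite{Fujino}.
Enoki \cite{Enoki} replaced semi-ampleness by semi-positivity on K\"ahler
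manifolds.
His theorem was extended to normal crossing pairs by Cao and P\u{a}un
\cite{CP} and by Chan, Choi and Matsumura \cite{CCM1}, \cite{CCM2}.
Singular metrics were treated by Fujino and Matsumura \cite{FM}, and recently
for pairs by Qing, Sun and Zhou \cite{QSZ}.

All these theorems require $D$ to be dominated by $\Delta+A$:
it lies in the boundary, or it is a part of a multiple of $A$, or its
curvature is bounded by a multiple of that of $A$.
If $X$ is a compact manifold and $\Delta=0$, then each of these hypotheses
forces $A-\epsilon D$ to be pseudo-effective for some $\epsilon>0$.

We show that no such domination is needed.
Let $A$ be semi-positive, and let $\nu(V)$ be its numerical dimension on a
closed analytic subset $V$.
We say that a closed analytic subset $Z$ is {\em vertical} if
\[
\nu(Z \cap Y) < \nu(Y) \quad
\text{for every closed stratum $Y$ of $(X,\Delta)$.}
\]
Our main result (Theorem~\ref{main}) is that (\ref{inj}) is injective for
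every vertical divisor $D$ on a compact GSNC pair with K\"ahler components.
More generally, the homomorphisms
\[
H^p(S,R^qf_*L) \to H^p(S,R^qf_*L(D))
\]
are injective for any morphism $f$ to a projective variety $S$.
Vertical subsets of any codimension are allowed too: if $X$ is projective,
then $H^q(X,L)$ injects into $H^q(X \setminus Z,L)$.
As far as we know, the criterion is new even for smooth projective varieties.

We deduce a vanishing theorem under a numerical hypothesis
(Corollary~\ref{vanishing}), and the same criterion for projective semi log
canonical pairs (Corollary~\ref{slc}) and for proper morphisms of K\"ahler
manifolds (Theorem~\ref{relative}).
There are vertical divisors for which $A-\epsilon D$ is never
pseudo-effective (Example~\ref{new}).
Verticality is necessary for large multiples of a semi-ample line bundle on a
manifold (Example~\ref{necessary}).
The criterion fails for nef line bundles, and its direct analogue fails for
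singular metrics (Examples~\ref{nef} and \ref{singular}).
In particular we do not recover the theorems of \cite{FM} and \cite{QSZ} on
multiplier ideals.

The proof uses the representation of cohomology classes by parallel
holomorphic forms, which goes back to Enoki and which we take from
\cite{DPS} and \cite{Wu}.
The main new point is that these forms vanish on every vertical subset
(Proposition~\ref{key}).
Their conjugates are then cohomologous to forms vanishing there to infinite
order.
Forms of the latter kind are standard in formal cohomology (see \cite{KS}),
and our local calculation is an antiholomorphic version of the residue
argument in \cite{EV}.
The idea of comparing harmonic forms on different strata appears in
\cite{CCM1}.

Section~2 contains definitions and numerical lemmas.
We study one stratum in \S 3 and put the strata together in \S 4.
The main theorem is proved in \S 5 and its relative version in \S 6.
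The examples are in \S 7.

All spaces are complex analytic.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Vertical subsets of GSNC pairs}

We use the definition of \cite{Kawamata} in the form of local models.
Let $X$ be a connected reduced compact complex space, and let $B=\sum B_j$ be
a sum of effective Cartier divisors.
We call $(X,B)$ a {\em GSNC pair} under the following conditions:

\begin{enumerate}
\item Each germ of $X$ is isomorphic to the germ at the origin of
$N_1 \times \dots \times N_m \times \mathbf{C}^k$, where $N_i$ is the union of
the coordinate hyperplanes of an affine space, in such a way that $B$ and the
$B_j$ are defined by products of distinct coordinates of $\mathbf{C}^k$.

\item The irreducible components of $X$ and of $B$ are smooth.
\end{enumerate}

Then $X$ is Gorenstein and equidimensional.
{\em We always assume that the irreducible components of $X$ are K\"ahler.}

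Let $\Delta=\sum \delta_jB_j$ with real numbers $0<\delta_j \le 1$.
We call $(X,\Delta)$ a GSNC pair too.
We write $\Delta=R+\Gamma$, where $R$ is the sum of the $B_j$ with
$\delta_j=1$.
The {\em closed strata} of $(X,\Delta)$ are the connected components of the
intersections of irreducible components of $X$ and $R$.
They are compact K\"ahler manifolds.
On each of them $\Gamma$ cuts out a divisor with simple normal crossing
support and coefficients in $(0,1)$.

A {\em diagram} $G$ is a collection of complexes $G_Y$, indexed by the closed
strata, with transitive restriction maps $G_Y \to G_W$ for $W \subset Y$.
Let $C \le R$ be a sum of some of the $B_j$.
We denote by $\Tot_C(G)$ the total complex of the double complex whose
$k$-th column is
\[
\bigoplus_{Y_0 \supsetneq \dots \supsetneq Y_k,\ Y_0 \not\subset C} G_{Y_k}.
\]
The horizontal differential is the simplicial coboundary, where a cochain is
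understood to be zero on the chains contained in $C$.
The functor $\Tot_C$ preserves quasi-isomorphisms, and
$\Tot_{C'}(G) \subset \Tot_C(G)$ if $C \le C'$.

\begin{Prop}\label{MV}
Let $\mathcal{O}$ be the diagram of the sheaves $\mathcal{O}_Y$.
Then $\mathcal{O}_X(-C) \to \Tot_C(\mathcal{O})$ is a quasi-isomorphism.
\end{Prop}

\begin{proof}
The closed strata through a point correspond bijectively to those of the
local model, which are coordinate subspaces.
We decompose the power series into finitely many direct summands according to
the set of variables which occur in a monomial.
Fix a summand.
Let $\Sigma$ be the set of strata on which it is not zero, and let
$\Sigma_C \subset \Sigma$ consist of those contained in $C$.
Both sets are closed under intersections, so their nerves are empty or
contractible.
The corresponding summand of $\Tot_C(\mathcal{O})$ is the relative cochain
complex of this pair of nerves with constant coefficients.
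It has cohomology only if $\Sigma \ne \emptyset=\Sigma_C$, and then only in
degree $0$.
This is exactly the case where the monomials are non-zero elements of
$\mathcal{O}_X(-C)$.
\end{proof}

Let $A$ be a real linear combination of line bundles on $X$.
It is {\em semi-positive} if, on the irreducible components of $X$, its first
Chern class is represented by smooth semi-positive $(1,1)$-forms which induce
the same form on the intersection of any two components.
We denote all these forms and their pull-backs by $\theta$.
For example $A$ is semi-positive if it is numerically equivalent to a
semi-ample $\mathbf{Q}$-line bundle on a projective $X$.

We fix a semi-positive $A$.
Let $V \subset X$ be an irreducible subvariety, and $\omega$ a K\"ahler form
on a component containing it.
The {\em numerical dimension} is
\[
\nu(V)=\nu(A \vert_V)
=\max \{k \mid A^k \cdot \omega^{\dim V-k} \cdot V \ne 0\}.
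\]
It is the maximal rank of $\theta$ on the smooth locus of $V$.
For a reducible set we take the maximum over the components, and
$\nu(\emptyset)=-\infty$.
By generic smoothness, the maximal rank does not change under pull-back by a
surjective morphism.
Passing to a resolution of $V$, we see that $\nu(W) \le \nu(V)$ if
$W \subset V$.

A closed analytic subset $Z$ is {\em vertical} if $\nu(Z \cap Y)<\nu(Y)$ for
all closed strata $Y$.
Such a subset contains no closed stratum.
An effective Cartier divisor is vertical if its support is so.
If $A=f^*H$ with $H$ ample, then the condition says that
$f(Z \cap Y) \ne f(Y)$.

\begin{Lem}\label{criterion}
Let $D$ be an effective Cartier divisor containing no closed stratum.
Then $D$ is vertical if and only if
\[
A^{\nu(Y)} \cdot D \cdot \omega^{\dim Y-\nu(Y)-1} \cdot Y=0
\]
for all closed strata with $\nu(Y)<\dim Y$.
This holds if there is $\epsilon>0$ such that $(A-\epsilon D) \vert_Y$ is
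pseudo-effective for all closed strata $Y$.
\end{Lem}

\begin{proof}
The number is a sum of non-negative contributions of the components of
$D \cap Y$, whence the first assertion.
Under the last assumption, it is at most
$\epsilon^{-1}A^{\nu(Y)+1} \cdot \omega^{\dim Y-\nu(Y)-1} \cdot Y=0$.
\end{proof}

\begin{Lem}\label{Bertini}
Let $Z$ be vertical, and let $G$ be a general member of a base point free
linear system on $X$.
Then $(X,\Delta+G)$ is a GSNC pair, and $Z$ is vertical for this pair and the
same $A$.
\end{Lem}

\begin{proof}
$G$ is transversal to all intersections of components of $X$ and $B$.
Thus its equation can be taken as one of the coordinates of $\mathbf{C}^k$ in
the local model, and we obtain a GSNC pair.

A new closed stratum $W$ is a component of $G \cap Y$ for an old one $Y$.
We put $n=\dim Y$ and $\nu=\nu(Y)$.
There is nothing to prove if $Z \cap Y=\emptyset$ or $\nu(W)=\nu$, so we assume
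that $\nu \ge 1$ and $\nu(W)<\nu$.
By Bertini's theorem, either $W=G \cap Y$, or the components of $G \cap Y$ are
fibers of a morphism to a curve.
Hence the class of each component is a positive multiple of that of
$G \vert_Y$.
Some divisor of the restricted system meets the open set where $\theta$ has
rank $\nu$, and the rank of a semi-positive form drops by at most one on a
hyperplane.
Therefore $\nu(W)=\nu(G \cap Y)=\nu-1$.

We take, independently of $G$, a K\"ahler modification $Y' \to Y$ on which
the inverse image of $Z$ is a divisor $E$.
The pull-back of $G$, denoted again by $G$, contains no component of $E$.
It is enough to prove that $\nu(E \cap G)<\nu-1$.
This is clear if $\nu=n$.
Otherwise we consider the symmetric form
\[
\langle x,y \rangle=x \cdot y \cdot \theta^{\nu-1} \cdot \omega^{n-\nu-1}
\]
on $H^{1,1}(Y',\mathbf{R})$, where $\omega$ is a K\"ahler form on $Y'$.
If $\theta$ is replaced by $\theta+\epsilon\omega$, then it has exactly one
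positive eigenvalue by the mixed Hodge index theorem (\cite{DN}).
Thus our form has at most one.
Since $\langle \theta,\theta \rangle=0<\langle \theta,\omega \rangle$, it is
negative semi-definite on $\theta^{\perp}$.
Both $E$ and $G$ belong to $\theta^{\perp}$, and $\langle G,G \rangle \ge 0$.
Hence $\langle E,G \rangle=0$, which is our assertion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Parallel forms}

In this section $(Y,\omega)$ is a connected compact K\"ahler manifold of
dimension $n$, $\Gamma$ is a divisor with simple normal crossing support and
coefficients in $(0,1)$, and $F$ is a line bundle such that $c_1(F-\Gamma)$
contains a smooth semi-positive form $\theta$.
By the $\partial\db$-lemma, $F$ has a singular metric $e^{-\varphi}$ with
curvature current $\theta+\Gamma$, unique up to a constant factor.
Locally
\[
\varphi=\sum_{i=1}^r a_i\log \vert z_i \vert^2+(\text{a smooth function}),
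\qquad 0<a_i<1.
\]
In particular the multiplier ideal is trivial.

A form $u \in H^0(Y,\Omega_Y^p \otimes F)$ is {\em parallel} if
$\partial u=\partial\varphi \wedge u$ outside $\Gamma$.
Let $P^p$ be the space of such forms.
The expression $u^*=e^{-\varphi}\bar u$ defines a $(0,p)$-form outside
$\Gamma$ with values in $F^{-1}$.
For $u,w \in P^p$ we have
\begin{equation}\label{basic}
\db u^*=0, \qquad d(u \wedge w^*)=0, \qquad \theta \wedge u=0,
\end{equation}
where the last equality is $\db$ of the defining equation.

The following is the case of a trivial multiplier ideal in the hard Lefschetz
theorem of Demailly, Peternell and Schneider \cite{DPS}, with the complement
of Wu \cite[Theorems~1 and 2]{Wu} that the forms are parallel.

\begin{Thm}\label{HL}
The map $P^{n-q} \to H^q(Y,K_Y+F)$ given by $v \mapsto [v \wedge \omega^q]$ is
surjective for every $q$.
\end{Thm}

We need some terminology along a simple normal crossing divisor $N$, locally
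given by $z_1 \cdots z_r=0$.
The {\em logarithmic coefficients} of a form are its coefficients with respect
to the products of the $dz_i/z_i$ ($i \le r$), the $dz_i$ ($i>r$) and their
conjugates.
A smooth form outside $N$ is {\em small} if these coefficients are locally
$O(\vert z_1 \cdots z_r \vert^{\kappa})$ for some $\kappa>0$.
A small form of top degree is integrable.
Let $\lambda_{\epsilon}=\lambda(\Vert s_N \Vert^2/\epsilon)$, where
$\Vert s_N \Vert$ is a smooth norm of the section defining $N$, and
$\lambda: \mathbf{R} \to [0,1]$ is smooth, equal to $0$ near $0$ and to $1$ on
$[1,\infty)$.
The logarithmic coefficients of $d\lambda_{\epsilon}$ are uniformly bounded and
tend to $0$ pointwise as $\epsilon \to 0$.
Therefore $\int d\beta=0$ if $\beta$ has degree $2n-1$ and both $\beta$ and
$d\beta$ are small.

We take $N=\lceil \Gamma \rceil$ for the moment.
If $u$ is parallel, then $\sum_i a_i(dz_i/z_i) \wedge u$ is bounded.
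Hence $u$ restricts to zero on each component of $\Gamma$, that is,
\begin{equation}\label{order}
u \in H^0(Y,\Omega_Y^p(\log \lceil \Gamma \rceil)(-\lceil \Gamma \rceil)
\otimes F).
\end{equation}
Here and below, restriction means pull-back as a differential form.

Let $\nu=\nu(Y)$.
We define a smooth function $\rho \ge 0$ by
\[
\theta^{\nu} \wedge \omega^{n-\nu}=\rho\,\omega^n.
\]
The set $U=\{\rho>0\}$ is the non-empty open set where $\theta$ has rank $\nu$.

\begin{Lem}\label{estimate}
If $w \in P^p$, then the logarithmic coefficients of $\partial\rho \wedge w$
are locally $O(\rho\,\vert z_1 \cdots z_r \vert)$.
\end{Lem}

\begin{proof}
By (\ref{order}), we can write $w=z_1 \cdots z_rw_0$ with a logarithmic form
$w_0$.
There are holomorphic vector fields $\xi_I$ such that, for any $(1,0)$-form
$\alpha$, the logarithmic coefficients of $\alpha \wedge w_0$ are the
$\alpha(\xi_I)$.
Let $\xi$ be one of them.
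We have to show that $\xi\rho=O(\rho)$.

We write $\theta=\sum_k \alpha_k \wedge d\bar z_k$.
By (\ref{basic}), $\alpha_k \wedge w_0=0$ for all $k$, so the contraction of
$\theta$ with $\xi$ is zero.
Since $\theta$ is closed, its Lie derivative $\mathcal{L}_{\xi}\theta$ vanishes.
Thus
\[
(\xi\rho)\,\omega^n=\theta^{\nu} \wedge \mathcal{L}_{\xi}(\omega^{n-\nu})
-\rho\,\mathcal{L}_{\xi}(\omega^n).
\]
If we diagonalize $\theta$ with respect to $\omega$ at a point, then the
coefficients of $\theta^{\nu}$ are, up to constants, products of $\nu$
non-negative eigenvalues, and $\rho$ is their sum.
Hence $\theta^{\nu}=O(\rho)$, and the lemma follows.
\end{proof}

\begin{Prop}\label{key}
Let $E$ be a prime divisor, not contained in $\Gamma$, such that
$E+\lceil \Gamma \rceil$ has simple normal crossings.
If $\nu(E)<\nu(Y)$, then $u \vert_E=0$ for every $u \in P^p$.
\end{Prop}

\begin{proof}
We may assume that $q=n-p$ is positive.

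\vskip 1pc

{\em Step 1}.
$u \vert_E$ vanishes at every point of $E \cap U$.

At such a point $\theta=\sqrt{-1}\sum_{k=1}^{\nu} e_k \wedge \bar e_k$ with
linearly independent $(1,0)$-covectors $e_k$.
By (\ref{basic}), we have $e_k \wedge u=0$ for all $k$, so $u$ is divisible by
$e_1 \wedge \dots \wedge e_{\nu}$.
This product restricts to zero on $E$, because the rank of $\theta \vert_E$ is
less than $\nu$.

\vskip 1pc

{\em Step 2}.
There exists $v \in P^p$ such that
\begin{equation}\label{identity}
\int_E g\,u \wedge w^* \wedge \omega^{q-1}
=\int_Y g\,v \wedge w^* \wedge \omega^q
\end{equation}
for all $w \in P^p$, both when $g=1$ and when $g$ is the characteristic
function of $U$.

By the Poincar\'e-Lelong formula, the current of integration on $E$ is
$\eta+d\sigma$, where $\eta$ is a smooth closed $(1,1)$-form and
$\sigma=d^c\log \Vert s_E \Vert^2=O(\Vert s_E \Vert^{-1})$.
By Theorem~\ref{HL}, there are $v \in P^p$ and a smooth $(n,q-1)$-form $\beta$
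with values in $F$ such that
\begin{equation}\label{decomposition}
u \wedge \eta \wedge \omega^{q-1}=v \wedge \omega^q+\db\beta.
\end{equation}

We put $g_{\epsilon}=\lambda_{\epsilon}$ in the first case and
$g_{\epsilon}=\lambda_{\epsilon}\rho/(\rho+\epsilon)$ in the second.
These are smooth functions with values in $[0,1]$ and compact support outside
$\Gamma$, and they converge pointwise to $g$ outside $\Gamma$.
We have
\[
\partial\Bigl(\frac{\rho}{\rho+\epsilon}\Bigr)
=\frac{\epsilon\,\partial\rho}{(\rho+\epsilon)^2},
\]
and $\epsilon\rho/(\rho+\epsilon)^2$ is bounded by $1$ and tends to $0$
everywhere.
By Lemma~\ref{estimate} and (\ref{order}), for any $w \in P^p$ the logarithmic
coefficients of $\partial g_{\epsilon} \wedge w$ are
$O(\vert z_1 \cdots z_r \vert)$ uniformly in $\epsilon$, and tend to $0$
pointwise.
The same holds for the conjugate $\db g_{\epsilon} \wedge \bar w$.

The form $T=u \wedge w^* \wedge \omega^{q-1}$ is closed, and it is small because
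$a_i<1$.
We have
\[
\begin{split}
&\int_E g_{\epsilon}T-\int_Y g_{\epsilon}\,\eta \wedge T
=\int_Y \sigma \wedge dg_{\epsilon} \wedge T, \\
&\int_Y g_{\epsilon}\,\db\beta \wedge w^*
=-\int_Y \db g_{\epsilon} \wedge \beta \wedge w^*.
\end{split}
\]
The logarithmic coefficients of $\beta$ are $O(\vert z_1 \cdots z_r \vert)$,
since its holomorphic degree is $n$.
We combine $\partial g_{\epsilon}$ with $u$ and $\db g_{\epsilon}$ with $w^*$,
and find that $dg_{\epsilon} \wedge T$ and
$\db g_{\epsilon} \wedge \beta \wedge w^*$ are uniformly small and tend to $0$
pointwise.
The factor $\sigma$ preserves integrability, because $E$ is transversal to
$\Gamma$.
By dominated convergence, both right hand sides tend to $0$.
Then (\ref{decomposition}) gives (\ref{identity}).

\vskip 1pc

{\em Step 3}.
We use (\ref{identity}) twice.
First let $g$ be the characteristic function of $U$, and let $w=v$.
The left hand side is zero by Step~1.
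Hence $v$ vanishes on $U$, and therefore on $Y$.
Next let $g=1$ and $w=u$.
Then $\int_E u \wedge u^* \wedge \omega^{q-1}=0$, so that $u \vert_E=0$.
\end{proof}

\begin{Cor}\label{orders}
Let $Z \subset Y$ be a closed analytic subset with $\nu(Z)<\nu(Y)$.
Let $\mu: Y' \to Y$ be a modification from a K\"ahler manifold such that
$E=\mu^{-1}(Z \cup \Supp \Gamma)$ is a simple normal crossing divisor.
Then for every $u \in P^p$,
\[
\mu^*u \in H^0(Y',\Omega^p_{Y'}(\log E)(-E-\lfloor \mu^*\Gamma \rfloor)
\otimes \mu^*F).
\]
\end{Cor}

\begin{proof}
It is enough to check this at a general point of each component $E_i$ of $E$.
If $E_i$ lies over $\Gamma$, then it follows from (\ref{order}), because the
coefficient of $E_i$ in $\mu^*\lceil \Gamma \rceil$ is an integer greater than
that in $\mu^*\Gamma$.

It follows that the quotient $u'$ of $\mu^*u$ by the section defining
$\lfloor \mu^*\Gamma \rfloor$ is a holomorphic form with values in
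$\mu^*F-\lfloor \mu^*\Gamma \rfloor$.
It is parallel for the induced metric, whose curvature is
$\theta+\mu^*\Gamma-\lfloor \mu^*\Gamma \rfloor$.
Any remaining component $E_i$ lies over $Z$, so that $\nu(E_i)<\nu(Y')$.
By Proposition~\ref{key} on $Y'$, we have $u' \vert_{E_i}=0$.
This is the assertion along $E_i$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Flat representatives on a GSNC pair}

We return to a GSNC pair $(X,\Delta)$ with $\Delta=R+\Gamma$.
Let $F$ be a line bundle such that $A=F-\Gamma$ is semi-positive, let $Z$ be a
vertical subset, and let $Z^+=Z \cup \Supp \Gamma$.

For each closed stratum $Y$, we choose a projective modification
$\mu_Y: Y' \to Y$ from a manifold, isomorphic over $Y \setminus Z^+$, such that
$E_Y=\mu_Y^{-1}(Z^+)$ is a simple normal crossing divisor.
Then $Y'$ is K\"ahler.
We can arrange that every inclusion $W \subset Y$ lifts to a morphism
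$W' \to Y'$.
Indeed, by descending induction on the dimension, we take the closure of
$W \setminus Z^+$ in the fiber product over $W$ of the $Y' \times_Y W$ for all
$Y \supsetneq W$, and apply Hironaka's theorem to it.
We put $N_Y=E_Y+\lfloor \mu_Y^*\Gamma \rfloor$.

A smooth function or form is {\em flat} along a subset if it vanishes there
with all its derivatives.
The flat forms on $(Y,Z^+ \cap Y)$ and on $(Y',E_Y)$ are the same, locally over
$Y$.
In fact the coordinate vector fields of $Y$ lift to meromorphic vector fields
with poles along $E_Y$.
Hence the coefficients on $Y$ of a flat form on $Y'$ tend to $0$ at $Z^+$ with
all their derivatives, and the extension by zero is smooth and flat.
The converse is clear.

We consider the following complexes of $(0,\bullet)$-forms with values in
$F^{-1}$, with differential $\db$:

\begin{enumerate}
\item $\mathcal{E}_Y$ is the Dolbeault complex of sheaves on $Y$.

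\item $\mathcal{J}_Y \subset \mathcal{E}_Y$ consists of the forms flat along
$Z^+ \cap Y$, and $J_Y=H^0(Y,\mathcal{J}_Y)$.

\item $\mathcal{M}_Y$ is the complex of sheaves on $Y'$ generated over the
smooth functions by the $e^{-\varphi}\bar\alpha$, for local sections $\alpha$ of
$\Omega^{\bullet}_{Y'}(\log E_Y)(-N_Y) \otimes \mu_Y^*F$.
We put $M_Y=H^0(Y',\mathcal{M}_Y)$.

\item $\bar P_Y$ consists of the $u^*$ for the parallel forms $u$ on $Y$.
Its differential is zero.
\end{enumerate}

Each of them is a diagram under restriction.
For the last two, we note that the metric on $Y$ restricts to a constant
multiple of the metric on $W \subset Y$, and that logarithmic forms pull back
to logarithmic forms on $W'$.
Moreover the pull-back of $N_Y$ is at least $N_W$, because
$N_Y-\mu_Y^*\Gamma$ is effective with support $E_Y$, and the inverse image of
$E_Y$ is $E_W$.

By Corollary~\ref{orders}, we have $\bar P_Y \subset M_Y$.

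\begin{Lem}\label{local}
$J_Y$ is a subcomplex of $M_Y$, and the inclusion is a quasi-isomorphism.
\end{Lem}

\begin{proof}
Both are complexes of global sections of fine sheaves on $Y'$, so we can work
on a polydisc where $E_Y=\{z_1 \cdots z_r=0\}$.
Let $a_i$ and $m_i$ be the coefficients of $\mu_Y^*\Gamma$ and $N_Y$, so that
$m_i>a_i$.
The sections of $\mathcal{M}_Y$ are the forms whose logarithmic coefficients
are smooth multiples of
\[
\psi=\prod_{i=1}^r \vert z_i \vert^{-2a_i}\bar z_i^{m_i},
\]
and the flat forms are those for which the smooth factors are flat.
Let $C_i$ be the space of smooth functions which are flat along
$z_1 \cdots z_i=0$.
After division by $\psi$, the two complexes become the Koszul complexes on
$C_0$ and on $C_r$ of the commuting operators
\[
\bar z_i\frac{\partial}{\partial \bar z_i}+m_i-a_i \quad (i \le r), \qquad
\frac{\partial}{\partial \bar z_i} \quad (i>r).
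\]
By Borel's lemma with parameters, the Taylor expansion identifies
$C_{i-1}/C_i$ with the space of formal series $\sum c_{kl}z_i^k\bar z_i^l$,
where the $c_{kl}$ are smooth functions of the other variables which are flat
along $z_1 \cdots z_{i-1}=0$.
The $i$-th operator multiplies $c_{kl}$ by $l+m_i-a_i>0$, so it is bijective.
Hence the Koszul complex of $C_{i-1}/C_i$ is acyclic for $1 \le i \le r$, and
so is that of $C_0/C_r$.
\end{proof}

We define one more diagram by
\[
Q_Y^p=\bar P_Y^p \oplus J_Y^p \oplus M_Y^{p-1}, \qquad
d(u^*,\gamma,\beta)=(0,\db\gamma,u^*-\gamma-\db\beta).
\]

\begin{Lem}\label{Q}
The composition of the projection $Q_Y \to J_Y$ and the inclusion
$J_Y \to H^0(Y,\mathcal{E}_Y)$ is a quasi-isomorphism.
\end{Lem}

\begin{proof}
Let $n=\dim Y$.
By Lemma~\ref{local}, the first projection gives
$H^p(Q_Y) \cong \bar P^p_Y$.
Let $(u^*,\gamma,\beta)$ be a cocycle with $u \ne 0$.
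The $(n,n-1)$-form $u \wedge \beta \wedge \omega^{n-p}$ and its differential
are small on $(Y',E_Y)$, since their logarithmic coefficients are
$O(\prod \vert z_i \vert^{2m_i-2a_i})$.
Therefore
\[
\int_Y u \wedge \gamma \wedge \omega^{n-p}
=\int_Y u \wedge u^* \wedge \omega^{n-p} \ne 0.
\]
As $u \wedge \omega^{n-p}$ is smooth and $\db$-closed, $\gamma$ is not
$\db$-exact on $Y$.
Thus $H^p(Q_Y) \to H^p(Y,F^{-1})$ is injective.
By Theorem~\ref{HL} and Serre duality, the dimension of the source is at least
that of the target.
\end{proof}

\begin{Thm}\label{splitting}
Let $\mathcal{I} \subset \mathcal{O}_X$ be a coherent ideal whose zero set is
contained in $Z$, and let $C \le R$ run over the sums of some of the $B_j$.
Then the homomorphisms
\[
H^p(X,\mathcal{I} \otimes F^{-1}(-C)) \to H^p(X,F^{-1}(-C))
\]
have right inverses which commute with the natural homomorphisms for
$C \le C'$.
\end{Thm}

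\begin{proof}
By Proposition~\ref{MV}, $\Tot_C(\mathcal{E})$ is a resolution of
$F^{-1}(-C)$.
Hence we have a commutative diagram in the derived category of
$\mathcal{O}_X$-modules:
\[
\begin{CD}
\mathcal{I} \otimes^L \Tot_C(\mathcal{J}) @>>> \mathcal{I} \otimes F^{-1}(-C) \\
@VVV @VVV \\
\Tot_C(\mathcal{J}) @>>> F^{-1}(-C).
\end{CD}
\]

We claim that the left vertical arrow is an isomorphism.
Let $s_1,\dots,s_k$ be local generators of $\mathcal{I}$, and let
$t_i=\bar s_i/\sum_j \vert s_j \vert^2$.
By the Nullstellensatz, the denominator is bounded below on $Y'$ by a constant
times a power of $\vert z_1 \cdots z_r \vert$.
So the $t_i$ act on the stalks of $\mathcal{J}^p_Y$ as
$\mathcal{O}_X$-linear endomorphisms, and $\sum s_it_i=1$.
Since the $s_i$ annihilate the sheaves
$\mathcal{T}or_l(\mathcal{O}_X/\mathcal{I},\mathcal{J}^p_Y)$, these sheaves
vanish for all $l \ge 0$.
This proves the claim.

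The terms of $\Tot_C(\mathcal{J})$ and $\Tot_C(\mathcal{E})$ have no higher
cohomology.
Thus we obtain homomorphisms
\[
\begin{split}
H^p(\Tot_C(Q)) &\to H^p(\Tot_C(J)) \\
&\to H^p(X,\mathcal{I} \otimes F^{-1}(-C)) \to H^p(X,F^{-1}(-C)),
\end{split}
\]
all of which are compatible with the change of $C$.
Their composition is bijective by Lemma~\ref{Q}.
Its inverse followed by the first two arrows is the desired right inverse.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Numerical injectivity}

\begin{Thm}\label{main}
Let $(X,\Delta)$ be a compact GSNC pair with K\"ahler irreducible components,
and let $L$ be a line bundle such that $A=L-K_X-\Delta$ is semi-positive.
Let $Z$ be a closed analytic subset such that
\[
\nu(A \vert_{Z \cap Y})<\nu(A \vert_Y)
\]
for every closed stratum $Y$ of $(X,\Delta)$, and let $D$ be any effective
Cartier divisor supported in $Z$.

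(1) The homomorphism $H^q(X,L) \to \Ext^q(\mathcal{I},L)$ is injective for
every $q$ and every coherent ideal $\mathcal{I}$ with zero set in $Z$.
In particular
\[
H^q(X,L) \to H^q(X,L(D))
\]
is injective.
If $X$ is projective, then the restriction
$H^q(X,L) \to H^q(X \setminus Z,L)$ of algebraic cohomology is injective.

(2) For every morphism $f: X \to S$ to a projective variety, and for all $p$
and $q$, the homomorphism
\[
H^p(S,R^qf_*L) \to H^p(S,R^qf_*L(D))
\]
is injective.
\end{Thm}

\begin{proof}
(1) Let $F=L-K_X-R$, so that $A=F-\Gamma$.
Since $X$ is compact and Gorenstein, $\Ext^q(\mathcal{F},K_X)$ is functorially
dual to $H^{\dim X-q}(X,\mathcal{F})$ for coherent sheaves $\mathcal{F}$
(\cite{RR}).
By Theorem~\ref{splitting}, the homomorphisms
\begin{equation}\label{split}
H^q(X,K_X+F+C) \to \Ext^q(\mathcal{I},K_X+F+C)
\end{equation}
have left inverses compatible with the change of $C$.
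We obtain the first assertion for $C=R$, and the second for
$\mathcal{I}=\mathcal{O}_X(-D)$.
The third follows from GAGA and
$H^q(X \setminus Z,L)=\varinjlim_k \Ext^q(\mathcal{I}_Z^k,L)$.

(2) We take a very ample $H$ on $S$ such that the twists of all the sheaves
$R^qf_*L$ and $R^qf_*L(D)$ by positive multiples of $H$ have no higher
cohomology.
Let $H_0,\dots,H_d$ be general members of $\vert H \vert$, where $d=\dim S$.
For $I \subset \{0,\dots,d\}$, we put $H_I=\sum_{i \in I}H_i$ and
$G_I=f^*H_I$.
Since the $H_i$ have no common point, the Koszul complex
\[
0 \to \mathcal{O}_S \to \bigoplus_{\vert I \vert=1}\mathcal{O}_S(H_I) \to
\dots \to \bigoplus_{\vert I \vert=d+1}\mathcal{O}_S(H_I) \to 0
\]
is exact and locally split.
Its tensor products with $R^qf_*L$ and $R^qf_*L(D)$ are acyclic resolutions.
By the Leray spectral sequence, the homomorphism in (2) is therefore induced on
the $p$-th cohomology by the map of complexes
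\begin{equation}\label{Koszul}
\bigoplus_{\vert I \vert=\bullet+1}H^q(X,L(G_I)) \to
\bigoplus_{\vert I \vert=\bullet+1}H^q(X,L(G_I+D)).
\end{equation}

By Lemma~\ref{Bertini}, $Z$ is vertical for the GSNC pair
$(X,\Delta+\sum f^*H_i)$.
We apply (\ref{split}) to this pair with the same $F$, with
$\mathcal{I}=\mathcal{O}_X(-D)$ and $C=R+G_I$.
The left inverses commute with the homomorphisms for $I \subset I'$, so they
form a map of complexes which is a left inverse of (\ref{Koszul}).
Hence (\ref{Koszul}) is injective on cohomology.
\end{proof}

\begin{Cor}\label{vanishing}
Let $(X,\Delta)$, $L$, $A$ and $f: X \to S$ be as in Theorem~\ref{main}, and let
$H$ be an ample divisor on $S$.

(1) If $\nu((A+f^*H) \vert_Y)=\nu(A \vert_Y)$ for every closed stratum $Y$, then
$H^p(S,R^qf_*L)=0$ for $p>0$ and $q \ge 0$.

(2) The support of any non-zero coherent subsheaf of $R^qf_*L$ contains the
image of a closed stratum.
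\end{Cor}

\begin{proof}
(1) Let $\nu=\nu(A \vert_Y)<\dim Y$.
All the terms in the expansion of
$(A+f^*H)^{\nu+1} \cdot \omega^{\dim Y-\nu-1} \cdot Y=0$ are non-negative, hence
zero.
By Lemma~\ref{criterion}, the pull-back of a general member of
$\vert mH \vert$ is vertical for large $m$.
We conclude by Theorem~\ref{main}~(2) and Serre vanishing.

(2) Otherwise the subsheaf $\mathcal{N}$ is annihilated by a section $s$ of a
multiple of $H$ which vanishes identically on no $f(Y)$.
The divisor of $f^*s$ is vertical for $A+mf^*H$ if $m>0$, by
Lemma~\ref{criterion}.
Then Theorem~\ref{main}~(2) gives $H^0(S,\mathcal{N}(mH))=0$ for all $m>0$, a
contradiction.
\end{proof}

If $A$ is a positive rational multiple of $f^*H$ and all closed strata dominate
$S$, then Lemma~\ref{criterion}, Theorem~\ref{main} and
Corollary~\ref{vanishing} give the three assertions of
\cite[Theorem~14]{Kawamata}.

The {\em strata} of a semi log canonical pair are its irreducible components
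and the images of the log canonical centers of its normalization.

\begin{Cor}\label{slc}
Let $(S,\Delta_S)$ be a projective semi log canonical pair, and let $L_S$ be a
line bundle such that $A_S=L_S-K_S-\Delta_S$ has a smooth metric with
semi-positive curvature.
Let $D_S$ be an effective Cartier divisor such that
$\nu(A_S \vert_{D_S \cap W})<\nu(A_S \vert_W)$ for every stratum $W$.
Then $H^p(S,L_S) \to H^p(S,L_S(D_S))$ is injective for all $p$.
\end{Cor}

\begin{proof}
By the main theorem of \cite{Fujino}, there are a simple normal crossing
divisor $X$ in a smooth variety, a real divisor $\Theta$ with coefficients at
most $1$, cut out on $X$ by a divisor crossing it simply normally, and a
projective morphism $f: X \to S$ with the following properties:
\[
K_X+\Theta \sim_{\mathbf{R}} f^*(K_S+\Delta_S), \qquad
f_*\mathcal{O}_X(N) \cong \mathcal{O}_S \quad \text{for }
N=\lceil -\Theta^{<1} \rceil,
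\]
and the images of the closed strata of $(X,\Theta^{=1})$ are the strata of
$(S,\Delta_S)$.
We put $\Delta=\Theta+N$ and $L=f^*L_S+N$.
Then $L-K_X-\Delta \sim_{\mathbf{R}} f^*A_S$, the divisor $f^*D_S$ is vertical,
and $f_*L \cong L_S$.
We apply Theorem~\ref{main}~(2) with $q=0$ to each connected component of $X$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proper morphisms}

In this section $X$ is a K\"ahler manifold which need not be compact, $\Delta$
is a divisor with simple normal crossing support and coefficients in $(0,1]$,
and $L$ is a line bundle such that $A=L-K_X-\Delta$ has a smooth metric with
semi-positive curvature.
Closed strata are defined as before.

We use the following torsion freeness (\cite{CCM2}; it is a special case of
\cite[Theorem~1.6]{QSZ}).
If $X$ is holomorphically convex, then a holomorphic function which vanishes
identically on no closed stratum acts injectively on $H^q(X,L)$.

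\begin{Thm}\label{relative}
Let $f: X \to S$ be a proper morphism to a complex space, and let $D$ be an
effective divisor.
Assume that $\nu(D \cap W)<\nu(W)$ whenever $W$ is a connected component of a
general fiber of $Y \to f(Y)$ for a closed stratum $Y$.
Then $R^qf_*L \to R^qf_*L(D)$ is injective for all $q$.
\end{Thm}

\begin{proof}
Suppose that the kernel $\mathcal{N}$ is not zero.
Replacing $S$ by a small Stein open subset, we may assume that the support $V$
of $\mathcal{N}$ is smooth and connected.
Let $X_1$ be the union of the closed strata which are mapped into $V$.
We blow up these strata in the order of increasing dimension, and pull back
$K_X+\Delta$, $L$ and $D$.
The direct images do not change.
The hypotheses are preserved, because the new closed strata are mapped onto old
ones.
Thus we may assume that $X_1$ is a divisor, possibly empty.

No closed stratum of $(X,\Delta-X_1)$ is mapped into $V$.
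By the torsion freeness, $R^qf_*L(-X_1)$ has no non-zero coherent subsheaf
supported in $V$.
Hence the sequence
\[
0 \to R^qf_*L(-X_1) \to R^qf_*L \to R^qf_*(L \vert_{X_1})
\]
is exact, and $\mathcal{N}$ injects into the kernel of the homomorphism
\begin{equation}\label{onV}
R^qf_*(L \vert_{X_1}) \to R^qf_*(L(D) \vert_{X_1})
\end{equation}
of coherent sheaves on $V$.

Near a general point of $V$, all the intersections of components of $\Delta$
which lie in $X_1$ are smooth over $V$, and both sheaves in (\ref{onV}) are
locally free and commute with base change.
The fiber of $(X_1,(\Delta-X_1) \vert_{X_1})$ over such a point is a disjoint
union of compact GSNC pairs on which $D$ is vertical.
By adjunction and Theorem~\ref{main}, the homomorphism (\ref{onV}) is injective
there.
This contradicts $\Supp \mathcal{N}=V$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

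\section{Examples}

We take $\Delta=0$ in all the examples.

\begin{Expl}\label{new}
A vertical divisor need not be dominated by $A$.
Let $M \to C$ be the ruled surface over a curve of genus at least $2$ given by
a representation of $\pi_1(C)$ with dense image in $SU(2)$.
This is Mumford's example (\cite[Chapter~I, \S 10]{Hartshorne}).
The bundle $\mathcal{O}_M(1)$ is semi-positive, has square zero, and has
positive degree on every curve.
Let $g: X \to M$ be any generically finite morphism from a smooth projective
surface which contracts an effective divisor $D \ne 0$, and let
$A=g^*\mathcal{O}_M(2)$.
Then $\nu(D)=0<1=\nu(X)$, so Theorem~\ref{main} applies.
The group $H^1(X,K_X+A)$ is not zero, since it contains
$H^1(M,K_M \otimes \mathcal{O}_M(2))=H^1(C,K_C)$.

Suppose that $A-\epsilon D$ is pseudo-effective for some $\epsilon>0$, with
Zariski decomposition $P+N$.
Then $A \cdot P=A \cdot N=0$.
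Hence $P \equiv cA$ by the Hodge index theorem, and $g$ contracts $N$.
Thus $N+\epsilon D \equiv (1-c)A$ is a non-zero exceptional divisor of square
zero, which is impossible.
\end{Expl}

\begin{Expl}\label{necessary}
Verticality is necessary in the classical situation.
Let $f: X \to S$ be a surjective morphism with connected fibers from a smooth
projective variety to a normal projective variety, and let $A=f^*(mH)$ with $H$
ample.
If $D$ is not vertical, then it dominates $S$.
For $d=\dim X-\dim S$, the sheaf $R^df_*\mathcal{O}_X(K_X)$ has rank one, while
$R^df_*\mathcal{O}_X(K_X+D)$ has rank zero.
So (\ref{inj}) is not injective for $q=d$ and large $m$.
\end{Expl}

\begin{Expl}\label{nef}
It is not enough that $A$ is nef, or even semi-ample on every irreducible
component.
The following is a degenerate form of the well-known example on an elliptic
ruled surface (see \cite{DPS}).
We glue two copies of $\mathbf{P}^1 \times \mathbf{P}^1$ along
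$\mathbf{P}^1 \times \{0\}$ by the identity, and along
$\mathbf{P}^1 \times \{\infty\}$ by the translation $\tau(x)=x+1$.
The two lines $\{\infty\} \times \mathbf{P}^1$ form a Cartier divisor $D$ on the
resulting surface $X$.
For $A=2D$, we have $\nu(D \cap Y)=0<1=\nu(Y)$ on all closed strata.

By the Mayer-Vietoris sequence and duality on $\mathbf{P}^1$, the group
$H^1(X,\mathcal{O}_X(-kD))$ for $k \ge 2$ is the space of $\tau$-invariant
linear forms on the span of the $x^idx$ with $0 \le i \le k-2$.
For $k=3$, such a linear form kills $dx=\tau^*(x\,dx)-x\,dx$.
Hence $H^1(X,\mathcal{O}_X(-3D)) \to H^1(X,\mathcal{O}_X(-2D))=\mathbf{C}$ is
zero, and dually (\ref{inj}) is not injective for $q=1$.
\end{Expl}

\begin{Expl}\label{singular}
For a singular metric, it is not enough to compare the ranks of the curvature
where it is smooth.
Let $A=\mathcal{O}(2)$ on $\mathbf{P}^2$ with the metric
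$(\vert z_1 \vert^2+\vert z_2 \vert^2)^{-2}$.
Its multiplier ideal is the ideal $\mathfrak{m}$ of the point $z_1=z_2=0$.
Outside this point the curvature has rank one, and it restricts to zero on a
line $D$ through the point.
But $H^1(\mathcal{O}(K_X+A) \otimes \mathfrak{m})=\mathbf{C}$, whereas
$H^1(\mathcal{O}(K_X+A+D) \otimes \mathfrak{m})=0$.
\end{Expl}

We do not know whether Theorem~\ref{main} holds for metrics with semi-positive
curvature whose weights are bounded but not smooth.

\end{document}
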